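\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cat}{\operatorname{Cat}}
\newcommand{\bigO}{\mathcal{O}}

\title{Tree walks without kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The moments of the limiting spectral measure of the random graph $G(n,c/n)$
count closed walks that span trees. Hainzl and de Panafieu (2024) proved that
the generating function of these walks with fixed excess is a rational
function, of a prescribed shape, of the Catalan series. We give a short proof
of their theorem. One decomposition and one Lagrange inversion produce a
formula from which each of its assertions can be read off. The same
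decomposition extends their approximation of the moments from order five to
every order.
\end{abstract}

\section{Introduction}

Wigner's proof of the semicircle law~\cite{wigner} reduces the moments of a
random matrix to a count of closed walks. The walks that survive in the limit
go once around a tree, and they are counted by the Catalan numbers. For the
sparse random graph $G(n,c/n)$, walks that use the edges of a tree repeatedly
survive as well. If the adjacency matrix is divided by $\sqrt c$, then its
spectral measure converges to a symmetric law $\mu^c$ with even moments
\begin{equation}\label{eq:moments}
  m_{2\ell}(\mu^c)=\sum_{m=1}^{\ell+1}\frac{w_{m,2\ell}}{m!}\,c^{-(\ell+1-m)},
\end{equation}
where $w_{m,2\ell}$ counts the closed walks of length $2\ell$ whose steps form
a tree with vertex set $\{1,\dots,m\}$; see Bauer and Golinelli~\cite{BG} and
Zakharevich~\cite{Z}. The exponent $\ell+1-m$ is called the \emph{excess}, and
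expanding $\mu^c$ in powers of $1/c$ amounts to counting walks of fixed excess.

Bauer and Golinelli found a recursion for these numbers. Enriquez and
M\'enard~\cite{EM} studied the first two corrections to the semicircle law and
introduced a dilation of the measure to express them. Hainzl and de
Panafieu~\cite{HP} then determined the shape of the generating function for
every excess, which settled a conjecture from~\cite{BG}. Their proof follows
Wright's treatment of connected graphs~\cite{wright}. It contracts each walk to
a \emph{kernel} by three reduction rules, characterises the trees of kernels,
bounds their size and reverses the contraction. The two leading terms are
obtained by classifying extremal kernels, through five tree surgeries and the
enumeration of three further families.

The purpose of this note is to prove the same theorem without any of these
steps. We cut a walk at the edges that it traverses only twice, and solve the
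resulting equation around the Catalan series. The bounds, the degrees and the
two leading terms all come from inspecting one product of two binomial
coefficients. The only result quoted in the proof is Lagrange inversion.

The ingredients have precedents. Superreduced walks, the cut around the root
and Lagrange inversion all appear in~\cite[Section~3.2]{HP}, where they are
applied to kernels in order to compute examples once the theorem has been
proved. What we add is that the cut can be applied to all tree walks, that a
change of variable then replaces the kernels, and that the solution is explicit
enough to prove the theorem. A related decomposition, into walks that are
irreducible in the sense of noncrossing partitions, is used by
Pernici~\cite{P} and by Cicuta and Pernici~\cite{CP}. Self-consistent equations
that correct the semicircle law also play a central role in the study of the
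spectral edge of sparse graphs, see for instance~\cite{HLY}.

Section~\ref{sec:main} contains the definitions and the statements.
Section~\ref{sec:decomp} is the complete proof of the main result,
Theorem~\ref{thm:main}. Section~\ref{sec:norm} derives from the same
decomposition the expansion of the moments to every order,
Theorem~\ref{thm:expand}, and Section~\ref{sec:comp} computes its first terms.

\section{Main results}\label{sec:main}

We use the terminology of~\cite{HP}, but count walks up to relabelling.

\begin{definition}[Tree walks]
A \emph{tree walk} of half-length $\ell\ge0$ is a closed walk
$(v_0,v_1,\dots,v_{2\ell}=v_0)$ whose vertices and edges form a tree. Its
\emph{root} is $v_0$. Two walks are identified if they differ by a renaming of
the vertices.
\end{definition}

A walk visits all of its $m$ vertices, so its $m!$ labellings are distinct.
Hence there are $w_{m,2\ell}/m!$ tree walks with $m$ vertices and half-length
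$\ell$.

\begin{definition}[Excess]
An edge that is traversed $2k$ times has \emph{excess} $k-1$, and it is
\emph{simple} if $k=1$. The excess of a tree walk is the total excess of its
edges, that is, its half-length minus its number of edges. We write
\[
  W_\xi(z)=\sum_{\ell\ge\xi}\frac{w_{\ell-\xi+1,2\ell}}{(\ell-\xi+1)!}\,z^\ell
  \qquad\text{and}\qquad
  W(z)=\sum_{\xi\ge0}y^\xi\,W_\xi(z).
\]
\end{definition}

Throughout, $z$ marks the half-length and $y$ marks the excess. All series are
formal, and their dependence on $y$ is left implicit. Let
$\cat(n)=\frac1{n+1}\binom{2n}{n}$, and put
\[
  C=C(z)=\sum_{n\ge0}\cat(n)z^n,\qquad x=zC^2 .
\]
The equation $C=1+zC^2$ gives $C=1+x$ and $1-zC=1/C$. Since $x=z+\cdots$, power
series in $z$ are also power series in $x$.

\begin{theorem}[Hainzl and de Panafieu~\cite{HP}]\label{thm:main}
We have $W_0(z)=C(z)$. For every $\xi\ge1$ there are polynomials $K_{\xi,s}$,
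$0\le s\le2\xi-2$, with non-negative coefficients and of degree exactly
$2\xi+s$, such that
\begin{equation}\label{eq:main}
  W_\xi(z)=C(z)\sum_{s=0}^{2\xi-2}\frac{K_{\xi,s}(x)}{(1-x)^{s+1}} .
\end{equation}
Moreover, $K_{\xi,2\xi-2}(x)=\cat(\xi-1)\,x^{4\xi-2}$ and, if $\xi\ge2$,
$K_{\xi,2\xi-3}(x)=(3\xi-1)\cat(\xi-1)\,x^{4\xi-3}$.
\end{theorem}

The second result of~\cite{HP} is that a suitable rescaling of $z$ removes the
denominators in~\eqref{eq:main} up to order $y^5$. It was established by
symbolic computation and conjectured to persist at all orders. We prove that it
does. Let $\sigma$ be the semicircle law on $[-2,2]$, and let
$\Lambda_\alpha(\mu)$ be the image of a measure $\mu$ under multiplication by
$\alpha$.

\begin{theorem}\label{thm:expand}
There is exactly one series $P=1+p_1y+p_2y^2+\cdots$ such that
\[
  W(z/P)=C(z)\sum_{n\ge0}Q_n(x)\,y^n
\]
with every $Q_n$ a polynomial. The coefficients of $P$ and of the $Q_n$ are
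integers. Furthermore, there are signed measures $\sigma_1,\sigma_2,\dots$ of
total mass $0$, given by~\eqref{eq:sigma} below, such that for all fixed
$N,\ell\ge0$, as $c\to\infty$,
\[
  m_{2\ell}(\mu^c)=
  m_{2\ell}\bigg(\Lambda_{f_N(1/c)}
     \Big(\sigma+\sum_{n=1}^N c^{-n}\sigma_n\Big)\bigg)+\bigO(c^{-N-1}),
\]
where $f_N(y)$ is the truncation of $\sqrt P$ to degree $N$.
\end{theorem}

The approximation theorem of~\cite{HP} is the case $N=5$. The conjecture made
there also predicts that the integers $p_n$ are non-negative, and we do not
prove this part of it.

\section{Decomposition of tree walks}\label{sec:decomp}

We first express $W$ through the walks that have no simple edge. We then solve
this equation and read off Theorem~\ref{thm:main}.

\subsection{Superreduced walks}

\begin{definition}[Superreduced walks]
A tree walk is \emph{superreduced} if none of its edges is simple. Let
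$S(z)=1+R(z)$ be the generating function of these walks, where the term $1$
counts the walk of length zero, and let
\[
  r_{k,\xi,\ell}=[y^\xi z^\ell]\,R(z)^k\ \ge 0 .
\]
\end{definition}

The following three facts are all that we need to know about $R$.

\begin{lemma}\label{lem:facts}
Let $\xi\ge1$. Then
\begin{enumerate}
\item[(a)] $r_{k,\xi,\ell}=0$ unless $1\le k\le\xi$ and $\ell\le2\xi$;
\item[(b)] $r_{k,\xi,2\xi}>0$ for $1\le k\le\xi$;
\item[(c)] $[y^\xi]\,R(z)^\xi=z^{2\xi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A walk counted by $R$ with excess $j$ and $e$ edges has $1\le e\le j$, so its
half-length $j+e$ is at most $2j$. Summing over $k$ walks gives~(a). A walk
that traverses each edge of a $j$-edge star four times has excess $j$ and
half-length $2j$. Taking $k$ of these, with total excess $\xi$, gives~(b). For
$j=1$ there is no other superreduced walk, so $R=yz^2+\bigO(y^2)$, which
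gives~(c).
\end{proof}

\begin{lemma}\label{lem:cut}
The generating function $W=W(z)$ satisfies
\begin{equation}\label{eq:cut}
  W=\frac1{1-zW}\;S\!\left(\frac{z}{(1-zW)^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Given a tree walk, delete the simple edges from its tree and let $B$ be the
component of the root. The walk can leave $B$ only through a simple edge. It
has to return through the same edge, and it never crosses that edge again. Such
a \emph{detour} therefore consists of a step out of $B$, an arbitrary tree walk
on vertices that occur nowhere else, and a step back. The generating function
of detours is $zW$.

Erasing the detours leaves a superreduced walk $(v_0,\dots,v_{2\ell})$ on $B$.
Conversely, take any superreduced walk and insert at each of its $2\ell+1$
positions a sequence of detours on new vertices. The two operations are inverse
to each other, and half-length and excess are additive. So each $z^\ell$ in
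$S(z)$ is replaced by $z^\ell(1-zW)^{-2\ell-1}$.
\end{proof}

At $y=0$ we have $S=1$, and~\eqref{eq:cut} becomes $W_0=1+zW_0^2$. Hence
$W_0=C$.

\subsection{A formula for the walks of excess $\xi$}

We use Lagrange inversion in the following form~\cite[Theorem~2.1.1]{gessel}.
If $\Phi(u)$ is a power series over a commutative ring containing $\mathbb Q$,
then the power series in $w$
\begin{equation}\label{eq:lagrange}
  T=\sum_{s\ge0}\frac{w^{s+1}}{s+1}\,[u^s]\,\Phi(u)^{s+1}
  \qquad\text{satisfies}\qquad T=w\,\Phi(T).
\end{equation}
No assumption on $\Phi(0)$ is needed, since each coefficient of this identity
is a polynomial identity in the coefficients of $\Phi$.

\begin{proposition}\label{prop:formula}
For $\xi\ge1$ we have $W_\xi=C\sum_{s\ge0}K_{\xi,s}(x)/(1-x)^{s+1}$, where
\begin{equation}\label{eq:K}
  K_{\xi,s}(x)=\frac1{s+1}\sum_{k=1}^{\xi}\sum_{\ell=0}^{2\xi}
  \binom{s+1}{k}\binom{2\ell+2k-2}{2k-2-s}\,r_{k,\xi,\ell}\;x^{\ell+s},
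\end{equation}
and a binomial coefficient with negative lower index is zero.
\end{proposition}

\begin{proof}
Put $t=zC\,(W-C)$, a series divisible by $x$. Then
\[
  W=C\Big(1+\frac tx\Big),\qquad 1-zW=\frac{1-t}{C},
\]
and~\eqref{eq:cut} becomes
\[
  1+\frac tx=\frac{1+R\big(x/(1-t)^2\big)}{1-t}.
\]
Subtracting $1+t$ from both sides and multiplying by $x/(1-x)$, we obtain
\[
  t=\frac{x}{1-x}\,\Phi(t),\qquad\text{where}\qquad
  \Phi(u)=\frac{u^2+R\big(x/(1-u)^2\big)}{1-u}.
\]
Because of the factor $x$ on the right, this equation determines the
coefficients of $t$ in $x$ one after another. So $t$ is the
series~\eqref{eq:lagrange}, taken over $\mathbb Q[[x,y]]$ and evaluated at
$w=x/(1-x)$. Therefore
\[
  W=C+C\sum_{s\ge0}\frac1{(1-x)^{s+1}}\cdot\frac{x^s}{s+1}\,[u^s]\,\Phi(u)^{s+1}.
\]
By the binomial theorem,
\[
  [y^\xi]\,\Phi(u)^{s+1}=\sum_{k,\ell}\binom{s+1}{k}\,r_{k,\xi,\ell}\,x^\ell\,
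  \frac{u^{2(s+1-k)}}{(1-u)^{2\ell+s+1}} .
\]
The coefficient of $u^s$ in the last fraction is
$\binom{2\ell+2k-2}{2k-2-s}$, and Lemma~\ref{lem:facts}(a) gives the range of
summation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $W_0=C$. Let $\xi\ge1$. By~\eqref{eq:K}, $K_{\xi,s}$ has
non-negative coefficients and degree at most $2\xi+s$. The two binomial
coefficients are both positive exactly when
\[
  \frac s2+1\le k\le s+1 .
\]
If $s>2\xi-2$, no $k\le\xi$ qualifies, so $K_{\xi,s}=0$. This
proves~\eqref{eq:main}. If $s\le2\xi-2$, then $k=\min(\xi,s+1)$ qualifies, and
by Lemma~\ref{lem:facts}(b) the degree is exactly $2\xi+s$.

Finally, if $s\ge2\xi-3$, only $k=\xi$ can qualify. By
Lemma~\ref{lem:facts}(c), the sum~\eqref{eq:K} then reduces to the single term
with $\ell=2\xi$ and $r_{\xi,\xi,2\xi}=1$. Thus
\begin{align*}
  K_{\xi,2\xi-2}(x)&=\frac1{2\xi-1}\binom{2\xi-1}{\xi}\,x^{4\xi-2}
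     =\cat(\xi-1)\,x^{4\xi-2},\\
  K_{\xi,2\xi-3}(x)&=\frac{6\xi-2}{2\xi-2}\binom{2\xi-2}{\xi}\,x^{4\xi-3}
     =(3\xi-1)\cat(\xi-1)\,x^{4\xi-3}\qquad(\xi\ge2).\qedhere
\end{align*}
\end{proof}

\section{Normalising the spectral measure}\label{sec:norm}

We now return to $\mu^c$. The cancellation of the denominators
in~\eqref{eq:main} has a short explanation in terms of~\eqref{eq:cut}. Once the
lower orders are polynomials, the next order has at most a simple pole at
$x=1$, and one new coefficient of $P$ is available to remove it.

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
For an arbitrary $P=1+p_1y+\cdots$, write $W(z/P)=C\,Q$ with
$Q=\sum_nQ_ny^n$. The $Q_n$ are power series in $x$, with $Q_0=1$, and $Q_n$
depends only on $p_1,\dots,p_n$. Put $D=1+x-xQ/P$, so that $D=1+\bigO(y)$ and
$1-(z/P)W(z/P)=D/C$. Replacing $z$ by $z/P$ in~\eqref{eq:cut} gives
\begin{equation}\label{eq:QD}
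  Q\,D=1+R\!\left(\frac{x}{PD^2}\right).
\end{equation}
Fix $n\ge1$, and call an expression \emph{known} if it is a polynomial with
integer coefficients in $x$ and in the $p_j,Q_j$ with $j<n$. Up to known terms,
$[y^n]D$ equals $x(p_n-Q_n)$, so $[y^n]\,QD$ equals $(1-x)Q_n+p_nx$. By
Lemma~\ref{lem:facts}(a), $R$ is divisible by $y$ and each $[y^\xi]R$ is an
integer polynomial. Hence the coefficient of $y^n$ on the right
of~\eqref{eq:QD} is known, and
\begin{equation}\label{eq:step}
  (1-x)\,Q_n+p_nx=b_n\qquad\text{with $b_n$ known.}
\end{equation}
Suppose that $p_j\in\mathbb Z$ and $Q_j\in\mathbb Z[x]$ for $j<n$. Then
$b_n\in\mathbb Z[x]$. So $Q_n$ is a polynomial if and only if $p_n=b_n(1)$, and
in that case $p_n\in\mathbb Z$ and $Q_n\in\mathbb Z[x]$. Existence, uniqueness
and integrality follow by induction.

It remains to pass to measures. Let $U_j$ be the Chebyshev polynomials defined
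by $U_{-1}=0$, $U_0=1$ and $\lambda U_j=U_{j+1}+U_{j-1}$, which are orthonormal
for $\sigma$. By this recurrence, $\int\lambda^{2\ell}U_{2j}\,d\sigma$ counts
the non-negative paths from height $2j$ to height $0$ with $2\ell$ steps
$\pm1$. Cutting such a path at its first visit to each lower level shows that
their number is $[z^\ell]\,z^jC^{2j+1}=[z^\ell]\,Cx^j$. We therefore define
\begin{equation}\label{eq:sigma}
  \sigma_n(d\lambda)=\sum_{j\ge0}\big([x^j]Q_n\big)\,U_{2j}(\lambda)\,
  \sigma(d\lambda),
\end{equation}
so that $\sigma_0=\sigma$ and $m_{2\ell}(\sigma_n)=[z^\ell]\,C\,Q_n(x)$. This
gives
\[
  [z^\ell]\,W(z)=P^\ell\sum_{n\ge0}y^n\,m_{2\ell}(\sigma_n)
  \equiv f_N(y)^{2\ell}\sum_{n=0}^Ny^n\,m_{2\ell}(\sigma_n)\pmod{y^{N+1}} .
\]
The case $\ell=0$ shows that $\sigma_n$ has mass $0$ for $n\ge1$. The two outer
expressions are polynomials in $y$. At $y=1/c$, the left one is
$m_{2\ell}(\mu^c)$ by~\eqref{eq:moments}, and the right one is the moment of
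the dilated measure in the statement. They differ by $\bigO(c^{-N-1})$.
\end{proof}

\section{Computations}\label{sec:comp}

Numerical values require the first coefficients of $S$. They follow from the
recursion of Bauer and Golinelli~\cite{BG}, restricted to superreduced walks as
in~\cite{HP}. Let $E_j$ be the generating function of the superreduced walks
that make $j$ excursions from the root. Then $S=\sum_jE_j$, $E_0=1$, and for
$j\ge1$,
\[
  E_j=\sum_{k=2}^{j}\binom{j-1}{k-1}\,y^{k-1}z^k\,E_{j-k}
      \sum_{i\ge0}\binom{i+k-1}{k-1}E_i .
\]
Indeed, the first edge of the walk is used by $k\ge2$ of the $j$ excursions,
including the first one. The other excursions form a walk counted by $E_{j-k}$.
The steps beyond the first edge form a superreduced walk rooted at $v_1$, whose
$i$ excursions are distributed, in order, among the $k$ arrivals from the root.
Solving order by order in $y$, we find
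\begin{align*}
  R={}&yz^2+y^2(z^3+6z^4)+y^3(z^4+20z^5+57z^6)
       +y^4(z^5+50z^6+378z^7+678z^8)\\
      &+y^5(z^6+112z^7+1684z^8+7272z^9+9270z^{10})+\cdots.
\end{align*}
For example, formula~\eqref{eq:K} with $\xi=3$ gives
\begin{gather*}
  K_{3,0}=x^4+20x^5+57x^6,\qquad K_{3,1}=12x^6+84x^7,\qquad
  K_{3,2}=2x^7+52x^8,\\
  K_{3,3}=16x^9,\qquad K_{3,4}=2x^{10},
\end{gather*}
in agreement with the table of kernels in~\cite{HP}.

In~\eqref{eq:step}, the first two steps have $b_1=x^2$ and
$b_2=x-2x^3+2x^4$. Five steps give
\begin{align*}
  P&=1+y+y^2+4y^3+33y^4+386y^5+\cdots,\\
  f_5(y)&=1+\tfrac12y+\tfrac38y^2+\tfrac{29}{16}y^3+\tfrac{1987}{128}y^4
          +\tfrac{47247}{256}y^5,\\
  Q_1&=-x,\qquad Q_2=-2x^3,\qquad Q_3=-(11x^5+x^4-2x^3+2x^2+3x),\\
  Q_4&=-(90x^7+27x^6-19x^5+17x^4+23x^3+20x^2+26x),\\
  Q_5&=-(931x^9+529x^8-163x^7+166x^6+301x^5+239x^4+249x^3+266x^2+324x).
\end{align*}
These are the dilation and the polynomials found in~\cite{HP},
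and~\eqref{eq:sigma} turns them into the measures $\sigma_1,\dots,\sigma_5$.
The densities printed in Section~5 of the arXiv version of~\cite{HP} differ
from~\eqref{eq:sigma} by a missing factor $2$ for $\sigma_2$ and by signs for
$\sigma_4$. These appear to be misprints, since the polynomials $Q_2$ and $Q_4$
given there agree with ours.

\end{document}
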